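\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cgA}{\mathcal{A}}
\newcommand{\cgB}{\mathcal{B}}
\newcommand{\cgF}{\mathcal{F}}
\newcommand{\cgL}{\mathcal{L}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\ldim}{\operatorname{ldim}}
\let\emptyset\varnothing

\begin{document}

\title[The Growth Rate of Local Dimension]{The Growth Rate of Local Dimension\\
in Terms of Path-Width and Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera-Cruz, Prag, Smith, Taylor and Trotter proved that a poset whose cover
graph has path-width $t$ has local dimension $2^{O(t^2)}$, and that local
dimension is unbounded when the cover graph has tree-width~$3$. We give sharp
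forms of both results. For $3\le w\le p$, the largest local dimension of a poset
whose cover graph has tree-width at most $w$ and path-width at most $p$ is
$p\,(2/\sqrt3)^w$, up to a factor polynomial in $w$. In particular, the
extremal function for path-width $t$ is $(2/\sqrt3)^t$ up to a factor
polynomial in $t$. For fixed tree-width $w\ge3$, the largest local dimension is
$\Theta(p)$ in terms of the path-width and $\Theta(\log n)$ in terms of the
number of points. Our examples also answer a recent question comparing Boolean
dimension with relative dimension.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite and non-empty. The set of ordered pairs of
incomparable points of a poset $P$ is denoted $\Inc(P)$. A linear order
\textit{reverses} the pair $(x,y)$ when it contains both points and puts $x$
above $y$. The \textit{dimension} of $P$, introduced by Dushnik and
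Miller~\cite{DM}, is the least size of a non-empty family of linear extensions
in which every pair of $\Inc(P)$ is reversed at least once.

In 2016, Ueckerdt~\cite{Ue} proposed a variant in which the linear orders may
omit points, and one counts how often each point is used. A linear extension of
a subposet of $P$ is called a \textit{partial linear extension}, or
\textit{ple}. As is well known, every ple is the restriction of a linear
extension of $P$. For a family $\cgL$ of ple's, let $\mu(x,\cgL)$ be the number
of members of $\cgL$ containing $x$, and let $\mu(\cgL)$ be the maximum of
these numbers. The family is a \textit{local realizer} when every pair $x\le y$
of $P$ occurs together in some member and every pair of $\Inc(P)$ is reversed
by some member. The \textit{local dimension} $\ldim(P)$ is the minimum of
$\mu(\cgL)$ over all local realizers.

Our subject is how large $\ldim(P)$ can be when the cover graph of $P$ has a
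given tree-width and a given path-width. We show that the answer is exponential
in the first parameter, with base exactly $2/\sqrt3$, and linear in the second.
Section~\ref{sec:results} reviews earlier work and states the theorems. The
upper bounds are proved in Sections~\ref{sec:disj}--\ref{sec:upper} and the
lower bounds in Section~\ref{sec:lower}. We close with some open problems.

We use the standard definitions of tree-decompositions and
path-decompositions, together with the following conventions.
\begin{enumerate}
\item We write $[n]=\{1,\dots,n\}$, and $[i,j]$ is an interval of integers.
  The symbol $\lg$ denotes the logarithm to base $2$.
\item Throughout, $\gamma=2/\sqrt3=1.1547\ldots$ and $\rho=1/\gamma=\sqrt3/2$.
\item For a set $F$ of vertices of a graph, $N(F)$ consists of the vertices
  outside $F$ with a neighbor in $F$, and $N[F]=F\cup N(F)$.
\item A path may consist of a single vertex.
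\end{enumerate}

\section{Local Dimension and the Structure of the Cover Graph}\label{sec:results}

Joret, Micek, Milans, Trotter, Walczak and Wang~\cite{JMMTWW} bounded the
dimension of a poset in terms of its height and the tree-width of its cover
graph. When the tree-width is at most $2$, the height is irrelevant, and
Seweryn~\cite{Se} has shown that the dimension is at most $12$. The examples of
Kelly~\cite{Ke} have path-width at most $3$ and unbounded dimension. For Boolean
dimension, Felsner, M\'esz\'aros and Micek~\cite{FMM} proved a bound that
depends on the tree-width alone.

Local dimension lies between these two kinds of behavior. The following are the
main results of Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT}.

\begin{theorem}[\cite{BPSTT}]\label{thm:old}
Posets whose cover graphs have path-width at most $t$ have local dimension
$2^{O(t^2)}$. Posets whose cover graphs have tree-width at most $3$ have
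unbounded local dimension.
\end{theorem}

Bosek, Grytczuk and Trotter~\cite{BGT} gave another proof of the second
statement, using planar posets. Both proofs of that statement are Ramsey
theoretic, and neither determines a rate of growth. We are not aware of a later
improvement to the bound in the first statement.

Let $d(w,p)$ be the largest local dimension of a poset whose cover graph has
tree-width at most $w$ and path-width at most $p$. Here is our main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that whenever $3\le w\le p$,
\[
  \frac{1}{1000}\,(p-w+1)\,\gamma^w\;\le\; d(w,p)\;\le\; C\,w^7\,p\,\gamma^w .
\]
\end{theorem}

Since $p\le w(p-w+1)$, the two bounds differ by a factor $O(w^8)$, independent
of $p$. The cases $w=p$ and $w=3$ sharpen the two parts of
Theorem~\ref{thm:old}.

\begin{corollary}\label{cor:main}
For $t\ge3$, the largest local dimension of a poset whose cover graph has
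path-width at most $t$ lies between $\gamma^t/1000$ and $Ct^8\gamma^t$.
Furthermore, $d(3,p)=\Theta(p)$.
\end{corollary}

There is a companion result in which size takes the place of path-width.

\begin{theorem}\label{thm:size}
There is an absolute constant $C$ such that whenever $w\ge3$ and $n\ge4^w$, the
largest local dimension of a poset with at most $n$ points whose cover graph
has tree-width at most $w$ lies between $\gamma^w\lg n/1000$ and
$Cw^7\gamma^w\lg n$.
\end{theorem}

Recently, D\"urrschnabel, Hodor, Micek, Stumme and Trotter~\cite{DHMST} defined
the \textit{relative dimension} of $P$ as the minimum, over local realizers
$\cgL$, of the average value of $\mu(x,\cgL)$. Their Question~5 asks whether
relative dimension can be unbounded on a family with bounded Boolean dimension.
Our lower bound is proved by averaging, and it shows that the answer is yes.

\begin{corollary}\label{cor:rdim}
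There are arbitrarily large posets $P$ with relative dimension
$\Omega(\log|P|)$ whose cover graphs have tree-width at most $3$. These posets
have bounded Boolean dimension.
\end{corollary}

The constant $\gamma$ comes from the problem of covering the disjoint pairs of
subsets of $[k]$ by rectangles. Nederlof and W\k{e}grzycki~\cite{NW} used
random covers of this kind in an algorithm for the Orthogonal Vectors problem.
Alman and Li~\cite{AL} determined the optimal exponential rate, which is our
$\gamma$; see also~\cite{DKLW}. In a poset, this problem arises at a single
separator of size $k$. The substance of our upper bound is that an arbitrarily
long nested sequence of such separators costs only $O(k^3)$ times as much as
one, and that $O(p)$ rounds of such sequences suffice.

\section{Covering Disjoint Pairs of Sets}\label{sec:disj}

A \textit{rectangle} is a pair $(\cgA,\cgB)$ of families of subsets of $[k]$
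such that every member of $\cgA$ is disjoint from every member of $\cgB$. It
\textit{covers} the pairs in $\cgA\times\cgB$. The construction and the
exponential rate in Lemma~\ref{lem:disj} below are those of~\cite{NW,AL}. We
supply a proof in order to have an explicit polynomial factor. It rests on the
following inequality.

\begin{lemma}\label{lem:f}
For $0<\theta<1$, let $f(\theta)=(1-\rho^{1/\theta})^\theta$. Then
$f(\theta)+f(1-\theta)\ge1$.
\end{lemma}
\begin{proof}
Let $T$ be a random variable with density $8t$ on the real interval from $\rho$
to $1$. Integration gives $\bbE\ln T=3\ln\gamma-\frac12$. By Jensen's
inequality,
\[
 1-\rho^{1/\theta}=\frac1{8\theta}\,\bbE\,T^{1/\theta-2}
 \ge\frac1{8\theta}\exp\bigl((1/\theta-2)\,\bbE\ln T\bigr).
\]
Put $\delta=\frac12-\theta$. From $\ln(2\theta)\le2\theta-1$ we get
$-\theta\ln(2\theta)\ge\delta-2\delta^2$. Hence
\[
 \ln f(\theta)\ge-\theta\ln4-\theta\ln(2\theta)+2\delta\,\bbE\ln T
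 \ge-\ln2+\kappa\delta-2\delta^2,
\]
where $\kappa=\ln(256/27)=2.249\ldots>\sqrt5$. It follows that
$f(\theta)+f(1-\theta)\ge e^{-2\delta^2}\cosh(\kappa\delta)$. Finally,
$\delta^2\le\frac14$, and $e^s\le1+s+\frac34s^2$ for $0\le s\le1$, so
\[
 \cosh(\kappa\delta)\ge1+\tfrac52\delta^2+\delta^4
 \ge1+2\delta^2+3\delta^4\ge e^{2\delta^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:disj}
Let $k\ge1$ and $\Delta(k)=6k^2(k+1)^2\gamma^k$. There is a family of
rectangles covering all disjoint pairs of subsets of $[k]$, such that each
subset belongs to the first side of at most $\Delta(k)$ rectangles and to the
second side of at most $\Delta(k)$ rectangles.
\end{lemma}
\begin{proof}
Fix $a,b\ge0$ with $c=k-a-b\ge0$. We first cover the disjoint pairs $(A,B)$
with $|A|=a$ and $|B|=b$. For $0\le i\le c$, set
\[
 \ell(i)=\binom{b+c}{i}\Big/\binom ci\qquad\text{and}\qquad
 r(i)=\binom{a+c}{c-i}\Big/\binom ci .
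\]

\medskip\noindent\textbf{Claim.} For every $i$, we have
$\min\{\ell(i),r(i)\}\le(k+1)\gamma^k$.

\medskip
Since $\ell(0)=r(c)=1$, we may assume that $u=i/c$ lies strictly between $0$
and $1$. The function $f$ is continuous, $f(1/2)=1/2$, and $f(\theta)\to1$ as
$\theta\to0$. So there is a $\theta$ with $f(\theta)=u$ or with
$f(1-\theta)=1-u$. In either case, Lemma~\ref{lem:f} gives both $f(\theta)\ge u$
and $f(1-\theta)\ge1-u$. Let $q=1-\rho^{1/\theta}$ and
$q'=1-\rho^{1/(1-\theta)}$. Then
\[
 \binom{b+c}{i}q^i(1-q)^{b+c-i}\le1\qquad\text{and}\qquad
 \binom{a+c}{c-i}(q')^{c-i}(1-q')^{a+i}\le1 .
\]
Raising these to the powers $\theta$ and $1-\theta$ and multiplying, we obtain
\[
 \ell(i)^\theta\, r(i)^{1-\theta}\cdot\binom ci u^i(1-u)^{c-i}\cdot\rho^k\le1 .
\]
The middle factor is the largest of the $c+1$ terms of a binomial distribution,
so it is at least $1/(k+1)$. This proves the claim.

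\medskip
Now take the largest $i$ with $\ell(i)\le(k+1)\gamma^k$. If $i=c$, then
$r(i)=1$. Otherwise, $r(i+1)\le(k+1)\gamma^k$ by the claim, and
$r(i)/r(i+1)=(a+i+1)/(i+1)\le k$. In both cases, $\ell(i)$ and $r(i)$ are at
most $m=k(k+1)\gamma^k$.

Each $(a+i)$-element set $S\subseteq[k]$ determines a rectangle, whose sides
are the $a$-element subsets of $S$ and the $b$-element subsets of $[k]-S$.
Select these rectangles independently, each with probability
$\min\{1,2k/\binom ci\}$. A disjoint pair $(A,B)$ is covered by $\binom ci$ of
the candidates, so the probability that some pair is missed is at most
$3^ke^{-2k}<1/2$.

An $a$-element set is on the first side of $\binom{b+c}i$ candidates, and a
$b$-element set is on the second side of $\binom{a+c}{c-i}$ candidates. In
either case, the number $D$ of those selected has mean at most $2km$. Hence
$\bbE\,e^D\le e^{2(e-1)km}$, and $D\ge6km$ has probability at most
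$e^{-2km}\le e^{-4k}$. As $2\cdot2^ke^{-4k}<1/2$, some selection covers all the
pairs and has all these counts less than $6km$.

We take the union of these selections over all $(a,b)$. On either side, a given
set is involved for at most $k+1$ choices of $(a,b)$, and $(k+1)6km=\Delta(k)$.
\end{proof}

\section{Nested Sequences of Separators}\label{sec:nested}

\subsection{Networks and Tests}

We begin with a problem on directed graphs. The method is in the spirit of
Simon's factorization forests~\cite{Si}, whose deterministic version was
applied to posets by Joret, Micek, Pilipczuk and Walczak~\cite{JMPW}. The
general theorem gives a depth that is exponential in $k$, which is too large for
us. Jecker~\cite{Je} showed that a related Ramsey parameter of the monoid of
Boolean matrices is only quadratic. We obtain a polynomial bound directly from
Menger's theorem.

A \textit{network of order $k\ge0$} is a directed graph whose vertices are
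partitioned into \textit{layers} $Z_1,\dots,Z_s$ of size $k$, with every arc
going from a layer to the next one. It comes with disjoint finite sets $X$ of
\textit{sources} and $Y$ of \textit{targets}. Each $v\in X\cup Y$ has a
\textit{time} $t(v)\in[s]$ and a set $S(v)\subseteq Z_{t(v)}$. A pair
$(x,y)\in X\times Y$ is \textit{blocked} when $t(x)\le t(y)$ and there is no
directed path from $S(x)$ to $S(y)$.

A \textit{test} involves sets $X'\subseteq X$ and $Y'\subseteq Y$. It assigns
an integer $\alpha(x)$ and a set $A(x)\subseteq[k]$ to each $x\in X'$, and an
integer $\beta(y)$ and a set $B(y)\subseteq[k]$ to each $y\in Y'$. It
\textit{accepts} $(x,y)\in X'\times Y'$ when
\[
 \alpha(x)\le\beta(y)\qquad\text{and}\qquad A(x)\cap B(y)=\emptyset .
\]
We require that every accepted pair be blocked. The \textit{load} of a network
is the least $\ell$ for which there is a family of tests such that each blocked
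pair is accepted by some test and each source or target is involved in at most
$\ell$ tests.

The next two proofs share the following device. Given
$1=i_1<i_2<\dots<i_m\le s$, divide the times into \textit{blocks}
$[i_a,i_{a+1}-1]$, where $i_{m+1}=s+1$. Each block determines a smaller network,
consisting of its layers and the sources and targets with times in it. A pair
with $x$ in block $a$ and $y$ in block $b$ is \textit{internal} if $b=a$,
\textit{near} if $b=a+1$, and \textit{far} if $b\ge a+2$. Every blocked pair is
of one of these kinds.

Internal pairs contribute to the load at most the largest load of a block. Near
pairs contribute at most $1$. Indeed, for each $a<m$, we use one test on the
sources in block $a$ and the targets in block $a+1$. It has $\alpha=\beta=0$.
After identifying $Z_{i_{a+1}}$ with $[k]$, we let $A(x)$ be the set of vertices
of this layer reachable from $S(x)$, and $B(y)$ the set of those from which
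$S(y)$ is reachable. So only the far pairs need attention.

Call a network of order $r$ \textit{reflexive} when its layers can be
identified with $[r]$ so that vertex $j$ of each layer has an arc to vertex $j$
of the next.

\begin{lemma}\label{lem:reflexive}
A reflexive network of order $r$ has load at most $2(r^2-r)+1$.
\end{lemma}
\begin{proof}
For $i\le j$, let $R[i,j]\subseteq[r]^2$ be the reachability relation from
$Z_i$ to $Z_j$. It contains the identity. By reflexivity,
$R[i,j]\subseteq R[i',j']$ whenever $[i,j]\subseteq[i',j']$. Let $R=R[1,s]$. We
prove by induction on $|R|$ that the load is at most $2(|R|-r)+1$.

If $R$ is the identity, then so is every $R[i,j]$. One test suffices, with
$\alpha(x)=t(x)$, $\beta(y)=t(y)$, $A(x)=S(x)$ and $B(y)=S(y)$.

Otherwise, let $i_1=1$, and let $i_{a+1}$ be the least $j>i_a$ with
$R[i_a,j]=R$, for as long as such a $j$ exists. The reachability relation across
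any one block is then a proper subset of $R$. So each block has load at most
$2(|R|-r)-1$.

If $(x,y)$ is far, with $x$ in block $a$, then $[t(x),t(y)]$ contains
$[i_{a+1},i_{a+2}]$, and so $R[t(x),t(y)]=R$. For $x$ in block $a$, let
$\alpha(x)=a+2$ and let $A(x)$ be the image of $S(x)$ under $R$. For $y$ in
block $b$, let $\beta(y)=b$ and $B(y)=S(y)$. This single test accepts exactly
the far blocked pairs. Adding $1$ for it and $1$ for the near pairs completes
the induction.
\end{proof}

\begin{lemma}\label{lem:network}
A network of order $k\ge1$ has load at most $2k^2(k+1)$.
\end{lemma}
\begin{proof}
Let $\nu[i,j]$ be the maximum number of vertex-disjoint directed paths from
$Z_i$ to $Z_j$, and let $r=\nu[1,s]$. Note that $\nu[i,j]\ge r$ always, and that
$\nu[i,i]=k$. We prove by induction on $k-r$ that the load is at most
$2k^2(k-r+1)$. If $r=k$, the network is reflexive and
Lemma~\ref{lem:reflexive} applies.

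Suppose that $r<k$, and fix disjoint paths $Q_1,\dots,Q_r$ from $Z_1$ to $Z_s$.
Let $i_1=1$, and let $i_{a+1}$ be the least $j>i_a$ with $\nu[i_a,j]=r$, for as
long as such a $j$ exists. This gives $m\ge2$ blocks. Each is crossed by more
than $r$ disjoint paths, and so has load at most $2k^2(k-r)$.

For $a<m$, Menger's theorem provides a set $C_a$ of $r$ vertices, in the layers
with indices in $[i_a,i_{a+1}]$, which meets every directed path from $Z_{i_a}$
to $Z_{i_{a+1}}$. Necessarily, $C_a$ consists of one vertex from each $Q_j$.

Form a new network of order $r$ whose layers are disjoint copies of
$C_1,\dots,C_{m-1}$. There is an arc from $u\in C_a$ to $v\in C_{a+1}$ when $v$
is reachable from $u$ in the old network. The paths $Q_j$ show that the new
network is reflexive. A source $x$ in block $a\le m-2$ receives the time $a+1$
and the set of vertices of $C_{a+1}$ reachable from $S(x)$. A target $y$ in
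block $b\ge2$ receives the time $b-1$ and the set of vertices of $C_{b-1}$ from
which $S(y)$ is reachable. The other sources and targets are discarded.

The new time of $x$ is at most the new time of $y$ exactly when $(x,y)$ is far.
For such a pair, an old path from $S(x)$ to $S(y)$ meets
$C_{a+1},\dots,C_{b-1}$ in this order, and hence yields a path in the new
network between the sets assigned to $x$ and $y$. Conversely, such a new path
expands to an old one. So the blocked pairs of the new network are exactly the
far blocked pairs of the old one. By Lemma~\ref{lem:reflexive}, they contribute
at most $2(r^2-r)+1\le2k^2-1$ to the load. Adding $1$ for the near pairs
completes the induction.
\end{proof}

\subsection{From Tests to Partial Linear Extensions}

Let $P$ be a poset with cover graph $G$. A \textit{filtration of order $k$} is a
family $\cgF$ of subsets of $P$ which is linearly ordered by inclusion and
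satisfies $|N(F)|\le k$ in $G$ for all $F\in\cgF$. It \textit{splits} a set $W$
when some $F\in\cgF$ contains some but not all points of $W$. Set
\[
 M(k)=48k^4(k+1)^3\gamma^k .
\]
The last step in the next proof uses the link between ple's and difference
graphs, or Ferrers relations, which was exploited by Kim et al.~\cite{Kim} and
by Dam\'asdi et al.~\cite{Dam}.

\begin{lemma}\label{lem:filtration}
Let $\cgF$ be a filtration of order $k\ge1$. There is a family $\cgL$ of ple's
with $\mu(\cgL)\le M(k)$ which reverses every $(x,y)\in\Inc(P)$ such that $\cgF$
splits $\{x,y\}$.
\end{lemma}
\begin{proof}
We may assume that $\cgF$ consists of sets $F_1\subset\dots\subset F_s$ with
$s\ge1$. We first observe:
\begin{itemize}
\item[($*$)] If $x\in N[F_i]$, $y\notin F_i$ and $x\le y$ in $P$, then
  $x\le z\le y$ for some $z\in N(F_i)$.
\end{itemize}
Indeed, take the first point outside $F_i$ on a saturated chain from $x$ to $y$.

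We build a network of order $k$. Its layer $Z_i$ is a copy of $N(F_i)$, padded
with isolated vertices. There is an arc from $z\in Z_i$ to $z'\in Z_{i+1}$ when
$z\le z'$ in $P$. Each $x\in F_s$ gives a source, whose time is the least $i$
with $x\in F_i$, and whose set is $\{z\in N(F_i):x\le z\}$. Each $y\notin F_1$
gives a target, whose time is the greatest $i$ with $y\notin F_i$, and whose set
is $\{z\in N(F_i):z\le y\}$. A point of $P$ may give both a source and a target.

For a source $x$ and a target $y$, we have $t(x)\le t(y)$ exactly when some
$F_i$ contains $x$ but not $y$. Suppose this is the case. A path from $S(x)$ to
$S(y)$ implies that $x\le y$. Conversely, if $x\le y$, we find such a path by
applying ($*$) for $i=t(x),\dots,t(y)$ in turn, using
$N(F_i)\subseteq N[F_{i+1}]$. So the pair is blocked if and only if
$x\not\le y$.

Take the tests given by Lemma~\ref{lem:network} and the rectangles given by
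Lemma~\ref{lem:disj}. For a test on $X'\cup Y'$ and a rectangle $(\cgA,\cgB)$,
let
\[
 X''=\{x\in X':A(x)\in\cgA\}\qquad\text{and}\qquad
 Y''=\{y\in Y':B(y)\in\cgB\}.
\]
Every $(x,y)\in X''\times Y''$ with $\alpha(x)\le\beta(y)$ is accepted, and so
satisfies $x\not\le y$. We construct one ple which reverses all these pairs.

For $v\in P$, let $\eta(v)=\min\{\alpha(x):x\in X'',\ x\le v\}$, where
$\min\emptyset=\infty$. If $v\le v'$, then $\eta(v)\ge\eta(v')$. List the points
of $P$ from bottom to top by decreasing $\eta$, breaking ties according to a
fixed linear extension. The result is a linear extension of $P$. For each pair
$(x,y)$ as above, $\eta(x)\le\alpha(x)\le\beta(y)<\eta(y)$, so the pair is
reversed. Our ple is the restriction of this linear extension to the points of
$X''\cup Y''$.

These ple's reverse every $(x,y)\in\Inc(P)$ for which some $F_i$ contains $x$
but not $y$. Each point occurs at most $2k^2(k+1)\Delta(k)$ times as a source,
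and at most that many times as a target. The same construction, applied to the
dual of $P$, handles the pairs for which some $F_i$ contains $y$ but not $x$.
The total is at most $8k^2(k+1)\Delta(k)=M(k)$.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

In this section, $P$ is a poset whose cover graph $G$ has tree-width at most
$w$, and $M=M(w+1)=O(w^7\gamma^w)$. All filtrations will have order $w+1$.

For $W\subseteq P$, let $\lambda(W)$ be the least value of $\mu(\cgL)$ for a
possibly empty family $\cgL$ of ple's on subsets of $W$ which reverses every
incomparable pair in $W$. Then $\lambda$ is monotone under inclusion and
vanishes on single points. Adding one linear extension shows that
$\ldim(P)\le1+\lambda(P)$.

Given $r$ filtrations, we can partition $W$ into the maximal subsets that none
of them splits. Restricting the ple's of Lemma~\ref{lem:filtration} to $W$, we
obtain
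\begin{equation}\label{eq:rec}
 \lambda(W)\le rM+\max\{\lambda(W'): W'\subseteq W
 \text{ is split by none of the $r$ filtrations}\}.
\end{equation}

We next recall the standard elimination forest of a tree-decomposition. Root a
tree-decomposition of $G$ of width at most $w$. For each vertex $v$, let
$\tau(v)$ be the node closest to the root whose bag contains $v$. List the
vertices in order of non-decreasing depth of $\tau(v)$. The \textit{cone} $K_v$,
with \textit{apex} $v$, is the component containing $v$ in the subgraph induced
by $v$ and all later vertices. It is immediate that any two cones are nested or
disjoint, and that the components of $G$ are cones. The components of $K_v-v$
are also cones, called the \textit{children} of $K_v$.

Furthermore, $|N(K_v)|\le w$. To see this, note that the nodes whose bags meet
$K_v$ form a subtree, whose node of least depth is $\tau(v)$. A vertex
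$z\in N(K_v)$ occurs in a bag of this subtree, and it precedes $v$ in the list.
Therefore $z$ belongs to the bag at $\tau(v)$, as does $v$.

\begin{lemma}\label{lem:spine}
Let $J\subseteq K$ be cones. There is a filtration $\cgF(J,K)$ such that every
subset of $K$ which has at least two points and is not split by $\cgF(J,K)$ lies
in a cone $H\subseteq K$ with $J\not\subseteq H$.
\end{lemma}
\begin{proof}
Let $K=K^1\supset\dots\supset K^r=J$, where each term is a child of the one
before. Starting from $K$, do the following for $i=1,\dots,r$. Delete the apex
of $K^i$, and then delete its children one at a time, keeping only $K^{i+1}$ if
$i<r$. Let $\cgF(J,K)$ consist of the sets occurring in this process. Each is a
cone or a union of children of one cone, and so has at most $w+1$ neighbors. A
subset of $K$ which is not split is deleted in a single step. Each step deletes
a point or a cone not containing $J$.
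\end{proof}

The components of $G$, added one at a time, also form a filtration. By
\eqref{eq:rec},
\begin{equation}\label{eq:top}
 \ldim(P)\le1+M+\max\{\lambda(K):K\text{ is a cone}\}.
\end{equation}

\subsection{Local Dimension and Size}

We show by induction that $\lambda(K)\le M\lg|K|$ for every cone $K$. This is
clear if $|K|=1$. Otherwise, let $J\subseteq K$ be a minimal cone with
$|J|>|K|/2$. A cone $H\subseteq K$ not containing $J$ is disjoint from $J$ or
properly contained in it, so $|H|\le|K|/2$. Lemma~\ref{lem:spine}
and~\eqref{eq:rec} give $\lambda(K)\le M+M\lg(|K|/2)$, as required. By
\eqref{eq:top}, we have $\ldim(P)\le1+M(1+\lg|P|)$. This is the upper bound in
Theorem~\ref{thm:size}.

\subsection{Local Dimension and Path-Width}

Now fix a path-decomposition $B_1,B_2,\dots$ of $G$ of width at most $p$. Its
bags may be much too large to serve as separators. We use them to measure
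progress, and to arrange certain cones in a line. For other work playing
tree-width against path-width, see Groenland, Joret, Nadara and
Walczak~\cite{GJNW}.

For a cone $K$, define
\[
 \varphi(K)=\max\bigl\{|B_i\cap K|+|B_i\cap N[K]| : B_i\cap K\ne\emptyset\bigr\}.
\]
Then $2\le\varphi(K)\le2p+2$, and $\varphi$ is monotone under inclusion.

\begin{lemma}\label{lem:phi}
Every cone $K$ satisfies $\lambda(K)\le4M(\varphi(K)-1)$.
\end{lemma}
\begin{proof}
We use induction on $\varphi(K)$. Call a cone $H\subseteq K$ \textit{heavy} when
$\varphi(H)=\varphi(K)$. Let $J_1,\dots,J_m$ be the minimal heavy cones, which
are pairwise disjoint. Let $i_j$ be an index attaining the maximum in the
definition of $\varphi(J_j)$. Since $\varphi(J_j)=\varphi(K)$, we must have
\begin{equation}\label{eq:full}
 \emptyset\ne B_{i_j}\cap K\subseteq J_j\qquad\text{and}\qquad
 B_{i_j}\cap N[K]\subseteq N[J_j].
\end{equation}
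In particular, the indices $i_j$ are distinct, and we may assume that
$i_1<\dots<i_m$.

A vertex not in $B_i$ is \textit{left} of $i$ or \textit{right} of $i$,
according to the indices of the bags containing it. No edge joins a vertex left
of $i$ to a vertex right of $i$. Define
\[
 F_j^-=J_j\cup\{v\in K: v\text{ is left of }i_j\},\qquad
 F_j^+=J_j\cup\{v\in K: v\text{ is right of }i_j\}.
\]
By \eqref{eq:full}, these two sets have union $K$ and intersection $J_j$. If
$j<j'$, then $J_j$ is connected, meets $B_{i_j}$ and misses $B_{i_{j'}}$. So all
of $J_j$ is left of $i_{j'}$. Likewise, all of $J_{j'}$ is right of $i_j$. It
follows that $F_j^-\subseteq F_{j'}^-$ and $F_j^+\supseteq F_{j'}^+$.

\medskip\noindent\textbf{Claim 1.} For each $j$, we have
$|N(F_j^-)|+|N(F_j^+)|\le2w$.

\medskip
Let $z\in N(F_j^-)$. If $z\notin K$, then $z\in N(K)$. If $z\in K$, then $z$ is
right of $i_j$, so its neighbors in $F_j^-$ are in $J_j$, and $z\in N(J_j)$. By
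symmetry,
\[
 N(F_j^-)\cup N(F_j^+)\subseteq N(K)\cup N(J_j).
\]
Now let $z\in N(F_j^-)\cap N(F_j^+)$. Then $z\notin K$, so $z\in N(K)$. If $z$
had no neighbor in $J_j$, it would have one neighbor left of $i_j$ and another
right of $i_j$. Then $z$ would lie in $B_{i_j}\cap N[K]$ but not in $N[J_j]$,
contrary to \eqref{eq:full}. Hence
\[
 N(F_j^-)\cap N(F_j^+)\subseteq N(K)\cap N(J_j).
\]
Adding the sizes of the sets in the two inclusions proves the claim.

\medskip
Let $\cgF^-$ consist of those $F_j^-$ with at most $w$ neighbors, and define
$\cgF^+$ similarly. Both are filtrations. By Claim~1, for each $j$ we have
$F_j^-\in\cgF^-$ or $F_j^+\in\cgF^+$. Let $W\subseteq K$ be split by neither
filtration.

\medskip\noindent\textbf{Claim 2.} There are indices $g,g'\in[m]$, possibly
equal, such that every heavy cone meeting $W$ contains $J_g$ or $J_{g'}$.

\medskip
For each $j$, the set $W$ lies in $F_j^-$ or in $F_j^+$. This is because it lies
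inside or outside one of these two sets, and their union is $K$. Let $j$ be the
largest index with $W\subseteq F_j^+$, and let $j=0$ if there is none. If $j<m$,
then $W\subseteq F_{j+1}^-$.

Let $H$ be a heavy cone meeting $W$. It contains some $J_r$. If $r<j$, then $H$
has a vertex left of $i_j$ and a vertex in $F_j^+$. Since $H$ is connected,
\eqref{eq:full} implies that $H$ meets $J_j$. As $J_j$ is a minimal heavy cone,
$H$ contains $J_j$. Symmetrically, if $r>j+1$, then $H$ contains $J_{j+1}$. So
the claim holds with $g=\max\{j,1\}$ and $g'=\min\{j+1,m\}$.

\medskip
Now let $W'\subseteq W$ have at least two points and be split by neither
$\cgF(J_g,K)$ nor $\cgF(J_{g'},K)$. By Lemma~\ref{lem:spine}, it lies in a
subcone of $K$ not containing $J_g$, and in one not containing $J_{g'}$. These
two cones are nested. The smaller one, say $H$, contains neither $J_g$ nor
$J_{g'}$, and so is not heavy by Claim~2. By induction,
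\[
 \lambda(W')\le\lambda(H)\le4M(\varphi(K)-2).
\]
This bound on $\lambda(W')$ also holds when $|W'|\le1$. Applying \eqref{eq:rec}
to $W$ gives $\lambda(W)\le2M+4M(\varphi(K)-2)$. Applying it to $K$, with
$\cgF^-$ and $\cgF^+$, completes the proof.
\end{proof}

By Lemma~\ref{lem:phi} and \eqref{eq:top},
\[
 \ldim(P)\le1+(8p+5)\,M(w+1).
\]
This is the upper bound in Theorem~\ref{thm:main}.

\section{Forcing Large Local Dimension}\label{sec:lower}

The examples of tree-width $3$ in~\cite{BPSTT} are posets of Joret, Micek and
Wiechert~\cite{JMW}, made from a binary tree and its dual. We start from the
same posets, but keep the relations between the two trees only on alternate
levels. We then add $k$ points which encode disjointness. An estimate of matrix
norms replaces the Ramsey argument, and shows that the effects of the two
ingredients multiply.

\subsection{The Construction}

Let $k\ge0$ and $h\ge1$. We work with binary strings of length at most $2h$, and
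call those of length $2h$ \textit{leaves}. The poset $Q(k,h)$ has points
$z_1,\dots,z_k$, points $u_\sigma$ and $v_\sigma$ for each string $\sigma$, and
points $a(\sigma,A)$ and $b(\sigma,A)$ for each leaf $\sigma$ and each
$A\subseteq[k]$. Its order is generated by the following relations.
\begin{enumerate}
\item $u_{\sigma e}<u_\sigma$ and $v_\sigma<v_{\sigma e}$, when $\sigma$ is not a
  leaf and $e\in\{0,1\}$.
\item $u_{\sigma0}<v_{\sigma1}$ and $u_{\sigma1}<v_{\sigma0}$, when $\sigma$ has
  odd length.
\item $a(\sigma,A)<u_\sigma$ and $v_\sigma<b(\sigma,A)$.
\item $a(\sigma,A)<z_i<b(\sigma,A)$, when $i\in A$.
\end{enumerate}
The $a$'s are minimal and the $b$'s are maximal. Moreover,
$a(\sigma,A)<b(\tau,B)$ if and only if $A\cap B\ne\emptyset$ or the longest
common initial segment of $\sigma$ and $\tau$ has odd length. Note also that
$|Q(k,h)|\le2^{2h+k+3}$.

\begin{lemma}\label{lem:widths}
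The cover graph of $Q(k,h)$ has tree-width at most $k+3$ and path-width at most
$k+8h+2$.
\end{lemma}
\begin{proof}
Every edge of the cover graph is one of the listed relations. We put
$z_1,\dots,z_k$ in every bag, and describe the remaining contents.

For the tree-decomposition, each non-leaf $\sigma$ has a bag
$C_\sigma=\{u_\sigma,v_\sigma,v_{\sigma0},v_{\sigma1}\}$. It is adjacent to the
two bags $D_{\sigma e}=\{u_\sigma,u_{\sigma e},v_{\sigma0},v_{\sigma1}\}$ with
$e\in\{0,1\}$. If a non-empty string $\tau$ is not a leaf, join $D_\tau$ to
$C_\tau$. If it is a leaf, join $D_\tau$ to bags $\{u_\tau,a(\tau,A)\}$ and
$\{v_\tau,b(\tau,A)\}$ for all $A\subseteq[k]$.

For the path-decomposition, take the leaves $\sigma$ in lexicographic order. For
each point $x$ of the form $a(\sigma,A)$ or $b(\sigma,A)$, form a bag containing
$x$ and the points $u_\tau$ and $v_\tau$ for the following $4h+1$ strings
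$\tau$: the empty string, and both one-letter extensions of each proper initial
segment of $\sigma$.
\end{proof}

\subsection{A Weighted Count}

We write $\|\cdot\|$ for the Euclidean operator norm. It is multiplicative under
Kronecker products. On matrices with non-negative entries, it is monotone with
respect to the entrywise order.

\begin{lemma}\label{lem:lower}
For all $k\ge0$ and $h\ge1$, we have $\ldim(Q(k,h))\ge h\gamma^k/30$.
\end{lemma}
\begin{proof}
Define a matrix $U$, indexed by the leaves, as follows. If the longest common
initial segment of $\sigma$ and $\tau$ has length $2i$ with $0\le i<h$, then
$U(\sigma,\tau)=2/4^{h-i}$. All other entries are $0$. Every row of $U$ has sum
$h$. Next let
\[
 E=\begin{pmatrix}1/2&1/\sqrt2\\1/\sqrt2&0\end{pmatrix}
 \qquad\text{and}\qquad
 \varepsilon=\begin{pmatrix}\sqrt{2/3}\\ \sqrt{1/3}\end{pmatrix},
\]
with indices $0$ and $1$. Then $\varepsilon^{\mathsf T}E\varepsilon=1$, and the
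first row and first column of $E$ have norm $\rho$. The matrix $V=E^{\otimes k}$
is indexed by the subsets of $[k]$, and $V(A,B)=0$ unless $A\cap B=\emptyset$.

Let $\Gamma=U\otimes V$. We identify row $(\sigma,A)$ with $a(\sigma,A)$ and
column $(\tau,B)$ with $b(\tau,B)$. Every non-zero entry of $\Gamma$ then
corresponds to an incomparable pair. The unit vector
$\xi=2^{-h}\mathbf 1\otimes\varepsilon^{\otimes k}$, where $\mathbf 1$ is the
all-ones vector on the leaves, satisfies $\xi^{\mathsf T}\Gamma\xi=h$.

Let $L$ be a ple. Obtain $\Gamma_L$ from $\Gamma$ by keeping the entries of the
pairs reversed by $L$, and replacing the others by $0$. Obtain $U_L$ from $U$ by
keeping the entry $(\sigma,\tau)$ when $L$ reverses $(a(\sigma,A),b(\tau,B))$
for some $A$ and $B$. Obtain $V_L$ from $V$ by keeping the entry $(A,B)$ when
$L$ reverses such a pair for some $\sigma$ and $\tau$. Then
$\Gamma_L\le U_L\otimes V_L$ entrywise.

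\medskip\noindent\textbf{Claim 1.} $\|U_L\|\le12$.

\medskip
Call a string $\omega$ of even length less than $2h$ \textit{active} when $L$
reverses a pair $(a(\sigma,A),b(\tau,B))$ in which both $\sigma$ and $\tau$
extend $\omega$. Initial segments of even length of an active string are active.
If $\omega$ has odd length, then $\omega0$ and $\omega1$ are not both active.
Indeed, the two witnessing pairs $(a,b)$ and $(a',b')$ would satisfy $a<b'$ and
$a'<b$ in $Q(k,h)$, giving $b<a<b'<a'<b$ in $L$. It follows that an active
string $\omega$ has at most $2^j$ active extensions of length $|\omega|+2j$.

Let $g_\omega$ be the unit vector which is constant and positive on the leaves
extending $\omega$, and zero elsewhere. Then, entrywise,
\[
 U_L\le2\sum_{\omega\text{ active}}g_\omega g_\omega^{\mathsf T}.
\]
The sum has the same norm as the Gram matrix of the vectors $g_\omega$ with
$\omega$ active. We have $\langle g_\omega,g_{\omega'}\rangle=2^{-j}$ when
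$\omega'$ extends $\omega$ by $2j$ letters, and the product is $0$ when neither
string extends the other. So the Gram matrix is
$I+\sum_{j\ge1}(G_j+G_j^{\mathsf T})$, where $G_j$ has non-zero entries
$2^{-j}$, at most $2^j$ in each row and at most one in each column. Hence
$\|G_j\|\le2^{-j/2}$, and the Gram matrix has norm at most $3+2\sqrt2<6$. This
proves the claim.

\medskip\noindent\textbf{Claim 2.} $\|V_L\|\le\frac52\rho^k$.

\medskip
Extend $L$ to a linear extension of $Q(k,h)$. Since $V$ is invariant under
permutations of $[k]$, we may assume that $z_1>z_2>\dots>z_k$ in this extension.
If $a(\sigma,A)>b(\tau,B)$ in $L$, then $z_i>z_{i'}$ for all $i\in A$ and
$i'\in B$. So $\max A<\min B$, with the conventions $\max\emptyset=0$ and
$\min\emptyset=k+1$. Thus $V_L\le\sum_{j\ge0}V_j$, where $V_j$ keeps the entries
of $V$ with $\min B=\max A+j+1$.

The matrix $V_j$ consists of blocks, one for each value of $\max A$, and no two
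blocks share a row or a column. Each block is a Kronecker product of $k$
submatrices of $E$. For the $j$ coordinates strictly between $\max A$ and
$\min B$, the factor is the single entry $1/2=\rho/\sqrt3$. Every other factor
is part of the first column or of the first row of $E$, and has norm at most
$\rho$. Therefore $\|V_j\|\le3^{-j/2}\rho^k$. The claim follows, since
$\sum_{j\ge0}3^{-j/2}<5/2$.

\medskip
The claims give $\|\Gamma_L\|\le30\rho^k$. The non-zero entries of $\Gamma_L$
lie in rows and columns corresponding to points of $L$. By the inequality
$xy\le(x^2+y^2)/2$,
\[
 \xi^{\mathsf T}\Gamma_L\xi\le15\rho^k
 \Bigl(\sum_{a(\sigma,A)\in L}\xi(\sigma,A)^2
      +\sum_{b(\sigma,A)\in L}\xi(\sigma,A)^2\Bigr).
\]
If $\cgL$ is a local realizer, then $\Gamma\le\sum_{L\in\cgL}\Gamma_L$
entrywise. Summing over $L$, we obtain
\begin{equation}\label{eq:avg}
 h\le15\rho^k\sum_{\sigma,A}\xi(\sigma,A)^2
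 \bigl(\mu(a(\sigma,A),\cgL)+\mu(b(\sigma,A),\cgL)\bigr)
 \le30\rho^k\mu(\cgL).
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Completing the Proofs}

Only the choice of parameters remains. We use Lemmas~\ref{lem:widths}
and~\ref{lem:lower}, together with the estimates $\gamma^3<1.54$ and
$\gamma^{10}<4.22$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $s=p-w+1$. If $s\ge8$, take $Q(w-3,h)$ with $h=\lfloor s/8\rfloor\ge s/16$.
Its cover graph has tree-width at most $w$ and path-width at most $w+8h-1\le p$.
Its local dimension is at least $s\gamma^{w-3}/480\ge s\gamma^w/1000$.

If $s\le7$ and $w\ge10$, take $Q(w-10,1)$. Its cover graph has path-width at most
$w$, and its local dimension is at least $\gamma^{w-10}/30\ge s\gamma^w/1000$.
If $s\le7$ and $w\le9$, the required bound is less than $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
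Let $h=\lfloor(\lg n-w)/2\rfloor$. Since $\lg n\ge2w\ge6$, we have $h\ge1$ and
$h\ge(\lg n)/8$. The poset $Q(w-3,h)$ has at most $2^{2h+w}\le n$ points, and
its cover graph has tree-width at most $w$. Its local dimension is at least
$\gamma^{w-3}\lg n/240\ge\gamma^w\lg n/1000$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rdim}]
Take $P=Q(0,h)$, which has fewer than $6\cdot4^h$ points. Every entry of $\xi$
is now $2^{-h}$. So the first inequality in \eqref{eq:avg} gives
$\sum_{x\in P}\mu(x,\cgL)\ge4^hh/15$ for every local realizer $\cgL$, and the
relative dimension of $P$ is at least $h/90$. The cover graph has tree-width at
most $3$. By~\cite{FMM}, there is a constant which bounds the Boolean dimension
of every such poset.
\end{proof}

\section{Some Open Problems}

We end with three questions suggested by these results.
\begin{enumerate}
\item Can the polynomial factor in Corollary~\ref{cor:main} be removed? That is,
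  is $d(t,t)=\Theta(\gamma^t)$?
\item For which minor-closed classes of graphs do the posets with cover graphs
  in the class have bounded local dimension? The corresponding question for
  dimension is settled in~\cite{JMPW}.
\item How large can the local dimension of a planar poset on $n$ points be? It
  is unbounded by~\cite{BGT}, but the examples given there have tree-width at
  most $3$. By Theorem~\ref{thm:size}, such examples cannot exceed $O(\log n)$.
\end{enumerate}

\end{document}
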